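\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\query}{\textsc{Query}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dep}{\operatorname{depth}}

\title{The Price of Large Degrees in Graph Reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the number of distance queries needed to reconstruct a connected $n$-vertex graph depends on its maximum degree $\Delta$. The known algorithms use $\tilde\Oh(\Delta^3n^{3/2})$ queries [Kannan, Mathieu, and Zhou, TALG 2018] or $n^{4/3}(\Delta\log n)^{\Oh(\log\log n)}$ queries [Buraczewski and Gawrychowski, 2026], and neither bound is subquadratic for $\Delta\ge n^{1/6}$. We give a randomized algorithm with $\Oh(n\Delta^2+n^{3/2}\log n)$ queries and a matching lower bound. The query complexity is thus $\Theta(\min\{n\Delta^2,n^2\})$ for every $\Delta\ge n^{1/4}\sqrt{\log n}$, and it is subquadratic exactly when $\Delta=o(\sqrt n)$.

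We then show that no fixed power of $\Delta$ describes the problem for smaller degrees. For $\Delta=n^{\varepsilon}$, every algorithm needs $n^{1+\Omega(\varepsilon^{2/3})}$ queries, even to verify a given graph. Hence no algorithm achieves $\Delta^{\Oh(1)}n^{1+o(1)}$ queries. The proof reduces the problem to a game based on bootstrap percolation, and wins this game on a product of graphs of subspace flags.
\end{abstract}

\section{Introduction}

Suppose that we know the $n$ vertices of a connected, undirected, and unweighted graph, but none of its edges. An oracle reports the distance between any two vertices that we choose, and we would like to list the edges after as few calls as possible. This models, for instance, the discovery of a network from hop counts~\cite{BEE06} and the recovery of an evolutionary tree from distances between species~\cite{Hein89}.

Reyzin and Srivastava~\cite{RS07} showed that a single vertex of linear degree can force $\Omega(n^2)$ queries, so the problem is parameterized by the maximum degree $\Delta$. Kannan, Mathieu, and Zhou~\cite{MZ13,KMZ18} designed a randomized algorithm with $\tilde\Oh(\Delta^3n^{3/2})$ queries,\footnote{The notation $\tilde\Oh(\cdot)$ hides factors polylogarithmic in $n$. No notation in this paper hides a dependence on $\Delta$.} and asked whether a near-linear number suffices for bounded $\Delta$. Recently, Buraczewski and Gawrychowski~\cite{BG26} made this approach recursive and obtained $n^{4/3}(\Delta\log n)^{\Oh(\log\log n)}$ queries. Both bounds deteriorate quickly with the degree. The first is quadratic at $\Delta=n^{1/6}$, and the second gives nothing when $\Delta$ is any fixed power of $n$.

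As for lower bounds, Bastide and Groenland~\cite{BG25} proved that trees need $\Omega(\Delta n\log_\Delta n)$ queries for a wide range of $\Delta$, and that this many suffice for trees. Krivelevich and Zhukovskii~\cite{KZ25} showed that, outside narrow ranges of densities, a random graph of constant diameter $d$ and degree about $\Delta$ has complexity $\Theta(n^2/\Delta^{d-2})$. At the densities where the diameter has just dropped to $d$, this is $n\Delta^2$ up to a logarithmic factor. To our knowledge, the worst-case complexity was not known for any $\Delta$ between $3$ and $n^{1/2-\Omega(1)}$, and all known lower bounds were compatible with the answer $\tilde\Oh(n\Delta^2)$.

\paragraph{Our results} We show that $n\Delta^2$ is the right answer for large degrees and that it is far from right for small ones. We start with an algorithm.

\begin{theorem}\label{thm:upper}
There is a randomized algorithm that always reconstructs a connected $n$-vertex graph of maximum degree at most $\Delta$, and uses $\Oh(n\Delta^2+n^{3/2}\log n)$ distance queries in expectation.
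\end{theorem}

\noindent The algorithm runs in polynomial time. It is optimal up to a constant factor whenever the first term dominates.

\begin{theorem}\label{thm:tight}
For $\Delta\ge n^{1/4}\sqrt{\log n}$, the randomized query complexity of reconstructing connected $n$-vertex graphs of maximum degree at most $\Delta$ is $\Theta(\min\{n\Delta^2,n^2\})$.
\end{theorem}

\noindent In particular, $o(n^2)$ queries suffice if and only if $\Delta=o(\sqrt n)$. One may hope to remove the second term from Theorem~\ref{thm:upper}, perhaps by paying a larger power of $\Delta$ in the first. This is impossible.

\begin{theorem}\label{thm:lower}
There are constants $c_0>0$ and $\Delta_0$ such that, for all large $n$ and all $\Delta_0\le\Delta\le\sqrt n$, every randomized algorithm that reconstructs connected $n$-vertex graphs of maximum degree at most $\Delta$ needs
\[ n\cdot 2^{c_0(\log n)^{1/3}(\log\Delta)^{2/3}} \]
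queries in expectation on some input.
\end{theorem}

\noindent For $\Delta=n^\varepsilon$ this is $n\Delta^{c_0/\varepsilon^{1/3}}$, and the exponent of $\Delta$ is unbounded as $\varepsilon\to0$. So no algorithm uses $\Delta^{\Oh(1)}n^{1+o(1)}$ queries. More precisely, taking $\varepsilon=(c_0/2C)^3$ shows that a bound of the form $\tilde\Oh(n\Delta^C+n^{1+\gamma})$ requires $\gamma=\Omega(1/C^2)$. At the other end of its range, the theorem excludes $\tilde\Oh(n)$ queries for large constant degrees.

Both lower bounds allow error probability $1/3$. They also hold for \emph{verification}, where the algorithm receives a graph and only has to decide whether it is the hidden one.

We do not determine the complexity for degrees below $n^{1/4}$, and for bounded degree we do not improve the upper bound of~\cite{BG26}. For verification with $\Delta=n^\varepsilon$, the upper bound of~\cite{KMZ18} is $n^{1+\Oh(\sqrt\varepsilon)}$, so the remaining gap there is between $\varepsilon^{2/3}$ and $\varepsilon^{1/2}$.

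\paragraph{Related work} Near-linear algorithms are known for random regular graphs~\cite{MZ23} and for bounded-degree graphs without long induced cycles~\cite{BG25}. Reconstruction with the weaker betweenness oracle was studied in~\cite{ABRS16}. Our algorithm starts from the centers of Thorup and Zwick~\cite{TZ01}, computed by sampling as in~\cite{MZ13,KMZ18,BG26}. Our lower bounds count non-edges whose insertion changes few distances, an argument used in~\cite{RS07,KMZ18,KZ25}. The growth rule in our game is one step of bootstrap percolation~\cite{CLR79}. The graph on which we play is dense, yet can be taken apart along sets that expand poorly. Moshkovitz and Shapira~\cite{MS18} built graphs with a property of this flavor for a different purpose; our construction is different.

\section{Preliminaries}

\paragraph{Graphs and distances} The hidden graph is $G=(V,E)$, with $n=|V|$ and maximum degree at most $\Delta$. We assume that $n$ is sufficiently large. We write $\delta(u,v)$ for the distance between $u$ and $v$, and $\delta(u,A)=\min_{a\in A}\delta(u,a)$, with $\delta(u,\emptyset)=\infty$. Logarithms are binary.

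\paragraph{Neighborhoods} The sets $N(u)$ and $N_2(u)$ consist of the vertices at distance at most $1$ and at most $2$ from $u$.

\paragraph{Queries} The operation $\query(S,T)$ asks for $\delta(u,v)$ for all $u\in S$ and $v\in T$. We store the answers and never repeat a query, so no run makes more than $n^2$ queries. An edge is \emph{found} once the pair of its endpoints has been queried.

\paragraph{Clusters} For a set of centers $A\subseteq V$, the cluster of $w\in V$ is $C_A(w)=\{v\in V:\delta(w,v)<\delta(v,A)\}$.

\paragraph{Sampling} Suppose that every $w\in W\subseteq V$ has a set $F_w\subseteq V$, and that one query decides whether a given vertex is in $F_w$. The procedure $\textsc{Filter}(W,F,m)$ draws $s=\lceil100(n/m)\ln n\rceil$ independent uniform vertices, and returns those $w\in W$ for which at least $3ms/(2n)$ draws lie in $F_w$. It uses at most $ns$ queries. By the Chernoff and union bounds, with probability at least $1-n^{-5}$ it is \emph{accurate}: it keeps every $w$ with $|F_w|>2m$ and discards every $w$ with $|F_w|<m$.

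\section{Technical Overview}

\subsection{Where the degree enters}

The basic tool is that the endpoints of an edge have almost the same distance from every vertex. Thus, if $\delta(w,x)\le\delta(w,y)-2$ for some $w$, then $xy$ is not an edge. To create a gap of $2$, the algorithm of~\cite{KMZ18} takes two steps from a center towards $x$. There are about $\Delta^2$ ways to do so. This factor multiplies the number of vertices that are queried against the whole graph, and also the size of the cells that are searched exhaustively.

\subsection{The algorithm}

Let $U$ be the set of vertices that we have not yet processed, and measure a ball by the number of its vertices in $U$. Fix $M\approx\sqrt n$. Take the smallest radius $r$ for which some ball has size at least $M$, and a largest ball $B$ of this radius, centered at $u$. Then the ball of radius $r+1$ around $u$ has size $\Oh(\Delta|B|)$, all balls of radius $r$ have size at most $|B|$, and all balls of radius $r-1$ have size less than $M$.

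We take the two steps from $u$ one at a time. First, we query each of the at most $\Delta$ neighbors of $u$ against a ball of the first kind. Next, we query each of the at most $\Delta^2$ vertices at distance two against a ball of the second kind. Both steps cost $\Oh(\Delta^2|B|)$. They confine the neighbors in $U$ of every $x\in B\setminus N(u)$ to a known ball of the third kind, which we scan. We can now remove $B$ from $U$, having paid $\Oh(\Delta^2+M)$ per vertex.

It would be too expensive to estimate all ball sizes again for each radius. We therefore measure radii relative to the distance from a set of centers, which leaves only three radii to consider. The details are in Section~\ref{sec:alg}.

\subsection{The lower bounds}

We look for a $D$-regular graph $H$ of potential edges, on a set $X$ of vertices, such that no query rules out much more than $\theta\ll D$ of them. Section~\ref{sec:hide} turns this into a lower bound of roughly $nD/\theta$. Taking $H$ to be a clique inside a graph of diameter two gives $n\Delta^2$.

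To go further, consider what is required of a ball $S$. If a vertex has more than $\theta$ of its $H$-neighbors in $S$, then it must enter the ball when the radius grows by one. On the other hand, the degree bound forces $S$ to split into few balls of smaller radius. This is a game. We must split $X$ into singletons, while an opponent may at any time make the current set grow, and we win if each growth step costs us only a few extra splits. Section~\ref{sec:game} converts any winning strategy into an undirected graph.

The difficulty is that a few growth steps can undo many splits. Section~\ref{sec:flags} constructs a graph $H$ with many \emph{closed} sets, which growth never leaves, such that every vertex lies $\Omega(k)$ steps deep inside one of them. We split until the current set lies in one closed set, and the opponent can interrupt this only by spending $\Omega(k)$ growth steps. We repeat this $k$ times. The intersection of the $k$ closed sets is so sparse that a growth step at most doubles a set, and from then on we simply halve it.

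\section{The Algorithm}\label{sec:alg}

\subsection{Shrinking a family of sets}

Algorithm~\ref{alg:shrink} serves both to select centers and to select balls. It receives a family $(F_w)_{w\in V}$ as in \textsc{Filter}, and an action that may remove elements from these sets but never adds any.

\begin{algorithm}[h]
\caption{Acting on random vertices until all sets are small.}\label{alg:shrink}
\begin{algorithmic}[1]
\Procedure{Shrink}{$F,m,\textsc{Act}$}
\State $W\gets V$, \ $t\gets\lceil4n/m\rceil$
\For{$\lceil2\log n\rceil$ rounds, or until $W=\emptyset$}
  \For{$t$ times}
    \State $u\gets$ uniformly random element of $W$
    \State $\query(u,V)$, then $\textsc{Act}(u)$
  \EndFor
  \State $W\gets\textsc{Filter}(W,F,m)$
\EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

Call the action \emph{effective} if the following holds in each round, conditioned on everything before that round: after the $t$ actions, the expected number of $w\in W$ with $|F_w|\ge m$ is at most $|W|/4$.

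\begin{lemma}\label{lem:shrink}
Let $1\le m\le2n$. Apart from the actions, \textnormal{\textsc{Shrink}} uses $\Oh(n^2\log^2n/m)$ queries. If the action is effective, then with probability $1-\Oh(n^{-3})$ it ends with $|F_w|\le2m$ for all $w\in V$.
\end{lemma}
\begin{proof}
A round uses $tn+\Oh(n^2\log n/m)$ queries. An accurate filter keeps only vertices with $|F_w|\ge m$, so a round replaces $W$ by a set of expected size at most $|W|/4+n\cdot n^{-5}$. The final set therefore has expected size $\Oh(n^{-3})$. Hence, with probability $1-\Oh(n^{-3})$, it is empty and all filters were accurate. In this case every $w$ was discarded at a moment when $|F_w|\le2m$, and $F_w$ has not grown since.
\end{proof}

The first application is the center selection of~\cite{TZ01,MZ13}. We include the short proof.

\begin{lemma}\label{lem:centers}
For $F_w=C_A(w)$, the action that adds $u$ to $A$ is effective.
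\end{lemma}
\begin{proof}
Fix $v\in V$ and draw one more uniform $w\in W$ after the $t$ draws of the round. By symmetry, $w$ is strictly closer to $v$ than all the other draws with probability at most $1/(t+1)$. So the expected size of $C_A(w)$ is at most $n/t\le m/4$, and Markov's inequality applies.
\end{proof}

\subsection{Clearing a ball}

Suppose that $A\neq\emptyset$ and that all distances from the vertices of $A$ are known. For $b\in\{0,1\}$, let $\psi_b(v)$ be the smallest integer of parity $b$ that is at least $\delta(v,A)$. Every edge $xy$ satisfies $\psi_b(x)=\psi_b(y)$ when $b$ is the parity of $\max\{\delta(x,A),\delta(y,A)\}$. It is thus enough to fix $\psi=\psi_b$ and find the edges with $\psi(x)=\psi(y)$, which we call \emph{flat}.

We maintain a set $U$, initially $V$, with the following invariant: \emph{every flat edge with an endpoint outside $U$ has been found.} For an integer $j$, define
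\[ B_j(w)=\{y\in U:\delta(w,y)\le\psi(y)+j\}. \]
These sets shrink together with $U$. We have $B_{-2}(w)\subseteq C_A(w)$, because $\psi(y)\le\delta(y,A)+1$. Moreover,
\begin{equation}\label{eq:balls}
B_j(v)\subseteq B_{j+1}(u)\ \text{ for } uv\in E,\qquad\quad B_{j+1}(u)\subseteq\{u\}\cup\bigcup_{uv\in E}B_j(v).
\end{equation}
The first inclusion is the triangle inequality. For the second, take the first step of a shortest path from $u$.

\begin{algorithm}[h]
\caption{Removing $B_j(u)$ from $U$, given the answers to $\query(u,V)$.}\label{alg:clear}
\begin{algorithmic}[1]
\Procedure{Clear}{$u,j$}
\State $\query(N(u),N_2(u))$\label{line:near}
\For{every neighbor $v$ of $u$}
  \State $\query(v,B_{j+1}(u))$\label{line:one}\Comment{reveals $B_j(v)$}
\EndFor
\For{every $w$ with $\delta(u,w)=2$}
  \State $v\gets$ a common neighbor of $u$ and $w$
  \State $\query(w,B_j(v))$\label{line:two}\Comment{reveals $B_{j-1}(w)$ and $B_{j-2}(w)$}
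\EndFor
\For{$x\in B_j(u)\setminus N(u)$}
  \State $w\gets$ a vertex with $\delta(u,w)=2$ and $x\in B_{j-2}(w)$\label{line:choose}
  \State $\query(x,B_{j-1}(w))$\label{line:scan}
\EndFor
\State $U\gets U\setminus B_j(u)$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:clear}
\textnormal{\textsc{Clear}} (Algorithm~\ref{alg:clear}) is well defined and preserves the invariant. Suppose further that $|B_j(u)|\ge m\ge\Delta$, and that $|B_j(w)|\le4m$ and $|B_{j-1}(w)|\le2M$ for all $w\in V$. Then it uses $\Oh((\Delta^2+M)\,|B_j(u)|)$ queries.
\end{lemma}
\begin{proof}
Line~\ref{line:near} finds all edges incident to $N(u)$, so the common neighbors are known. The first inclusion in~\eqref{eq:balls} justifies both comments. In line~\ref{line:choose}, the vertex at distance two from $u$ on a shortest path to $x$ is a valid choice. For any valid $w$ and any flat edge $xy$ with $y\in U$,
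\[ \delta(w,y)\le\delta(w,x)+1\le\psi(x)+j-1=\psi(y)+j-1. \]
So $y\in B_{j-1}(w)$, and line~\ref{line:scan} finds this edge. This proves the invariant.

Line~\ref{line:near} costs $\Oh(\Delta^3)=\Oh(\Delta^2m)$. The second inclusion in~\eqref{eq:balls} gives $|B_{j+1}(u)|\le1+4m\Delta$, so line~\ref{line:one} costs $\Oh(\Delta^2m)$ in total. Line~\ref{line:two} costs at most $4m\Delta^2$ in total, and line~\ref{line:scan} at most $2M|B_j(u)|$.
\end{proof}

\begin{lemma}\label{lem:greedy}
For $F_w=B_j(w)$, the action that calls \textnormal{\textsc{Clear}}$(u,j)$ if $|B_j(u)|\ge m$, and otherwise does nothing, is effective.
\end{lemma}
\begin{proof}
Let $h_i$ be the expected fraction of $w\in W$ with $|B_j(w)|\ge m$ after $i$ actions of the round. The sequence $h_i$ is nonincreasing, and the expected number of calls to \textsc{Clear} is $h_0+\dots+h_{t-1}$. Each call removes at least $m$ vertices from $U$. Hence $th_t\le n/m$, and $h_t\le1/4$.
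\end{proof}

\subsection{Complexity and correctness}

\begin{algorithm}[h]
\caption{Reconstruction with $\Oh(n\Delta^2+n^{3/2}\log n)$ queries.}\label{alg:main}
\begin{algorithmic}[1]
\Function{Reconstruct}{$V$}
\State $M\gets\lceil\sqrt n\log n\rceil$, \ $A\gets\emptyset$
\State \Call{Shrink}{$C_A$, $M$, add $u$ to $A$}
\For{$\psi\in\{\psi_0,\psi_1\}$}
  \State $U\gets V$
  \For{$j=-1,0,1$}
    \For{$m=2^iM$, where $i=\lceil\log(n/M)\rceil,\dots,1,0$}
      \State \textsc{Shrink}$(B_j,\ m,$ call \textsc{Clear}$(u,j)$ if $|B_j(u)|\ge m)$
    \EndFor
  \EndFor
  \For{$x\in U$}
    \State $\query(x,B_1(a))$, where $a\in A$ is closest to $x$\label{line:last}
  \EndFor
\EndFor
\State \Return all queried pairs at distance $1$
\EndFunction
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We use Algorithm~\ref{alg:main}. By the invariant, only flat edges $xy$ with $x,y\in U$ can be missing when we reach line~\ref{line:last}. If $a$ is a center closest to $x$, then $\delta(a,y)\le\delta(x,A)+1\le\psi(y)+1$. So $y\in B_1(a)$ and the edge is found. The output is therefore always correct.

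For $\Delta>\sqrt n$ the bound on the number of queries is trivial, so let $\Delta\le\sqrt n\le M$. There are $\Oh(\log n)$ calls to \textsc{Shrink}. By Lemmas~\ref{lem:shrink}, \ref{lem:centers} and~\ref{lem:greedy}, all of them achieve their size guarantee with probability $1-\Oh(n^{-2})$. The remaining runs add $\Oh(1)$ to the expected cost.

Consider a successful run and the call for a pair $(j,m)$. Throughout this call, $|B_j(w)|\le4m$ for all $w$. This is trivial for the first value of $m$, and otherwise follows from the call for $(j,2m)$. Also $|B_{j-1}(w)|\le2M$ for all $w$. For $j=-1$ this follows from $B_{-2}(w)\subseteq C_A(w)$, and otherwise from the call for $(j-1,M)$. By Lemma~\ref{lem:clear}, \textsc{Clear} thus costs $\Oh(\Delta^2+M)$ for each vertex removed from $U$. Line~\ref{line:last} costs at most $2M$ for each remaining vertex. The other costs of \textsc{Shrink} form a geometric series in $1/m$. The total is
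\[ \Oh\left(n\Delta^2+nM+\frac{n^2\log^2n}{M}\right)=\Oh(n\Delta^2+n^{3/2}\log n).\qedhere \]
\end{proof}

\section{Hiding Potential Edges}\label{sec:hide}

From now on, $H$ is a $D$-regular graph on a set $X$, and $\theta\ge1$ is a real number.

\begin{definition}
A function $f\colon X\to\mathbb Z$ is $(c,\theta)$-\textnormal{smooth} if every $y\in X$ has at most $\theta$ neighbors $x$ in $H$ with $f(x)<f(y)-c$. A connected graph $G_0$ with $X\subseteq V(G_0)$ \ $\theta$-\textnormal{hides} $H$ if, for every $u\in V(G_0)$, the distance from $u$ in $G_0$ is $(1,\theta)$-smooth on $X$.
\end{definition}

The graph $G_0$ may be much larger than $X$. The next lemma compensates for this by attaching many copies of $X$ to it.

\begin{lemma}\label{lem:amplify}
Let $\Delta\ge4$. Suppose that $G_0$ $\theta$-hides $H$ and has $n_0$ vertices, diameter $R$, and maximum degree at most $\Delta-2$. Put $h=\lceil\log_{\Delta-2}n\rceil$ and $\ell=R+h+1$, and assume that $n\ge4n_0(\ell+1)$. Then there is a connected $n$-vertex graph $G$ of maximum degree at most $\Delta$ whose verification among such graphs, with error probability at most $1/3$, takes $\Omega(nD/(\theta\ell))$ queries in expectation.
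\end{lemma}
\begin{proof}
Let $s=\lfloor(n-n_0)/(|X|(\ell+1))\rfloor\ge1$, so that $s|X|=\Omega(n/\ell)$. Fix a rooted tree on $\{1,\dots,s\}$ of depth at most $h$ in which every node has at most $\Delta-2$ children. For each $x\in X$, add to $G_0$ a copy of this tree, with nodes $(x,i)$, and join its root to $x$. Attach to every $(x,i)$ a path $P_{x,i}$ of $\ell$ new vertices, ending in $t_{x,i}$. Finally, attach one path to a vertex of $G_0$ to bring the number of vertices to $n$. Call the result $G$, and let $\delta$ be its distance.

A \emph{candidate} is a pair $e=\{t_{x,i},t_{y,i}\}$ with $xy\in E(H)$. There are $s|X|D/2$ candidates, and each graph $G+e$ has maximum degree at most $\Delta$. We claim that for any $u,v$, at most $2\theta+2$ candidates change the distance between $u$ and $v$. For such a candidate we can name $x$ and $y$ so that
\begin{equation}\label{eq:detect}
\delta(u,t_{x,i})+1+\delta(t_{y,i},v)<\delta(u,v).
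\end{equation}
If $u\notin P_{x,i}$ and $v\notin P_{y,i}$, the left-hand side equals $\delta(u,(x,i))+2\ell+1+\delta((y,i),v)$. This contradicts~\eqref{eq:detect}, because $\delta((x,i),(y,i))\le R+2h+2\le2\ell$. By symmetry, it remains to show that at most $\theta+1$ candidates satisfy~\eqref{eq:detect} with $v\in P_{y,i}$.

Here $v$ determines $y$ and $i$. By~\eqref{eq:detect} and the triangle inequality, $\delta(u,t_{x,i})<\delta(u,t_{y,i})-1$. Let $u'$ be the vertex of $G_0$ closest to $u$, and let $d_i=\delta(x,t_{x,i})$, which does not depend on $x$. If $x\ne u'$, then
\[ \delta(u,t_{x,i})=\delta(u,u')+\delta(u',x)+d_i,\qquad \delta(u,t_{y,i})\le\delta(u,u')+\delta(u',y)+d_i. \]
Hence $\delta(u',x)<\delta(u',y)-1$, and at most $\theta$ neighbors $x$ of $y$ in $H$ have this property. Adding the case $x=u'$ proves the claim.

Suppose that an algorithm makes $Q$ queries in expectation on $G$. Run it with the same random bits on $G+e$, for a uniformly random candidate $e$. The two runs coincide unless $e$ changes the answer to a query of the first run. This has probability at most $Q(2\theta+2)/(s|X|D/2)$. The outputs must differ with probability at least $1/3$, which gives the bound.
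\end{proof}

A reconstruction algorithm also solves verification, so the lemma applies to both problems.

\begin{lemma}\label{lem:square}
For every fixed $\varepsilon>0$ and $n^\varepsilon\le\Delta\le\sqrt n$, verification needs $\Omega(n\Delta^2)$ queries.
\end{lemma}
\begin{proof}
Let $r=\lfloor\eta\Delta\rfloor$ for a small constant $\eta=\eta(\varepsilon)>0$. Let $G_0$ have vertex set $X=\{1,\dots,r\}^2$, where two distinct vertices are adjacent if they agree in a coordinate. It has degree $2r-2$ and diameter $2$, so $\delta(u,x)<\delta(u,y)-1$ forces $x=u$. Thus $G_0$ $1$-hides the complete graph on $X$, for which $D=r^2-1$. In Lemma~\ref{lem:amplify} we have $\ell=\Oh(1/\varepsilon)$, and its assumptions hold if $\eta$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
For $\Delta\le\sqrt n$, combine Theorem~\ref{thm:upper} with Lemma~\ref{lem:square}. For larger $\Delta$, apply the lemma with degree $\lfloor\sqrt n\rfloor$.
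\end{proof}

\section{From Strategies to Graphs}\label{sec:game}

For $S\subseteq X$, define
\[ S^+=S\cup\{y\in X: y\text{ has more than $\theta$ neighbors in $S$ in the graph }H\}. \]
This operation is monotone under inclusion. We write $S^{+t}$ for the result of applying it $t$ times.

\begin{definition}
Let $\sigma\ge\alpha\ge1$ be integers. A $(\sigma,\alpha)$-\textnormal{strategy} for $H$ and $\theta$ is an infinite rooted tree in which each node $v$ carries a nonempty set $S_v\subseteq X$, and the following conditions hold.
\begin{itemize}
\item The root carries $X$.
\item Every node $v$ has one \textnormal{growth child}, which carries $S_v^+$. If $|S_v|\ge2$, then $v$ also has one or two \textnormal{split children}, whose sets have union $S_v$. There are no other children.
\item A path from the root with $p$ growth steps has at most $\sigma+\alpha p$ split steps.
\end{itemize}
\end{definition}

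We first turn a strategy into a finite tree, and then into a graph that hides $H$. The parameter $\sigma$ controls the size of this graph, and $\alpha$ controls its degree.

\subsection{Truncating the strategy}

For a tree whose leaves are labeled by elements of $X$, let $f_w(x)$ be the distance from the node $w$ to the nearest leaf labeled $x$.

\begin{lemma}\label{lem:tree}
Suppose that there is a $(\sigma,\alpha)$-strategy, and let $c=4\alpha+4$. Then there is a rooted tree $\T$ of depth $L=\Oh(\sigma)$, with at most three children per node, whose leaves are labeled by elements of $X$ so that every label occurs and every $f_w$ is $(c,\Oh(\sigma\theta))$-smooth.
\end{lemma}
\begin{proof}
Let $p(v)$ be the number of growth steps from the root to $v$, so that
\begin{equation}\label{eq:depth}
\dep(v)\le\sigma+(\alpha+1)p(v).
\end{equation}
Put $P=\lceil\sigma/(\alpha+1)\rceil$, and keep the nodes with $p(v)\le P$. To each kept node $v$ with $S_v=\{x\}$, attach a path that ends in a leaf labeled $x$ at depth exactly $\sigma+1+c\,p(v)$. This is possible by~\eqref{eq:depth}. In the resulting tree $\T$ every leaf is labeled, every node has at most three children, and the depth is $L=\sigma+1+cP=\Oh(\sigma)$.

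Let $g_v(x)$ be the smallest depth of a leaf labeled $x$ in the subtree of $v$, measured from the root of $\T$, or $\infty$ if there is none. For a kept node $v$, let $\tau_v(x)$ be the smallest $t$ with $x\in S_v^{+t}$, or $\infty$ if there is none. Then
\begin{equation}\label{eq:g}
g_v(x)=\sigma+1+c\,(p(v)+\tau_v(x))\qquad\text{if }p(v)+\tau_v(x)\le P,
\end{equation}
and $g_v(x)=\infty$ otherwise. Indeed, by monotonicity, a descendant of $v$ reached with $t$ growth steps carries a subset of $S_v^{+t}$. Conversely, we can take $\tau_v(x)$ growth steps and then follow split children containing $x$. The number of splits is bounded, so this ends at the set $\{x\}$.

In particular, $g_{\mathrm{root}}$ equals $\sigma+1$ everywhere. So every label occurs, and for all $w$ and $y$,
\begin{equation}\label{eq:root}
f_w(y)\le\dep(w)+\sigma+1.
\end{equation}
A path in a rooted tree first goes up and then goes down. Hence
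\begin{equation}\label{eq:f}
f_w(x)=\min_v\bigl(\dep(w)-2\dep(v)+g_v(x)\bigr),
\end{equation}
where $v$ ranges over the ancestors of $w$, including $w$ itself.

Fix $w$ and $y$. Assign every neighbor $x$ of $y$ in $H$ with $f_w(x)<f_w(y)-c$ to an ancestor that attains the minimum in~\eqref{eq:f}. The ancestors lying on an attached path together receive at most one $x$, the label of that path. Now let $v$ be a kept node. If $x$ is assigned to $v$, then $p(v)+\tau_v(x)<P$. Otherwise this sum equals $P$, and \eqref{eq:depth}, \eqref{eq:g} and~\eqref{eq:root} give
\[ f_w(x)-f_w(y)\ge cP-2\dep(v)\ge2(\alpha+1)P-2\sigma\ge0. \]
Suppose that more than $\theta$ vertices are assigned to $v$, and let $x_0$ maximize $\tau_v$ among them. All of them lie in $S_v^{+\tau_v(x_0)}$, so $\tau_v(y)\le\tau_v(x_0)+1$ and $p(v)+\tau_v(y)\le P$. By~\eqref{eq:g} and~\eqref{eq:f}, $f_w(y)\le f_w(x_0)+c$, a contradiction. Thus at most $(L+1)\theta+1$ vertices are assigned in total.
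\end{proof}

\subsection{Connecting the trees}

It is tempting to merge all leaves with the same label. However, the distance from a merged vertex would then be a minimum of very many smooth functions, and such a minimum need not be smooth. Instead, we give every element of $X$ its own copy of $\T$.

We use three direct consequences of the definition of smoothness. Adding a constant preserves it. Decreasing a $(c,\theta)$-smooth function at two points gives a $(c,\theta+2)$-smooth function. The minimum of two $(c,\theta)$-smooth functions is $(c,2\theta)$-smooth, because a violating pair $(x,y)$ is also violating for the function that attains the minimum at $x$.

\begin{lemma}\label{lem:graph}
If there is a $(\sigma,\alpha)$-strategy for $H$ and $\theta$, then $H$ is $\Oh(\sigma\theta)$-hidden by a graph with $2^{\Oh(\sigma)}$ vertices, diameter $\Oh(\sigma)$, and maximum degree at most $2^{8\alpha+10}$.
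\end{lemma}
\begin{proof}
Take $\T$, $L$ and $c$ from Lemma~\ref{lem:tree}. Then $|X|\le|\T|\le3^{L+1}$. Let $g=\lceil\log|\T|\rceil=\Oh(\sigma)$ and $\Lambda=4(L+g)$. For each $z\in X$, take a copy $\T_z$ of $\T$ whose root is $z$. Make every leaf $\lambda$ of $\T_z$ the root of a complete binary tree of depth $g$. Among the leaves of this binary tree, choose distinct \emph{ports} $(z,\lambda,\mu)$, one for every leaf $\mu$ of $\T$. We call $\T_z$ together with its binary trees the \emph{block} of $z$.

Whenever $\lambda$ is labeled $x$ and $\mu$ is labeled $z\ne x$, join the ports $(z,\lambda,\mu)$ and $(x,\mu,\lambda)$ by a path of length $\Lambda$, called a \emph{cable}. Every two blocks are joined by a cable, and each port meets at most one cable. The resulting graph $G_1$ is connected, and has $2^{\Oh(\sigma)}$ vertices, diameter $\Oh(\sigma)$, and maximum degree at most $4$. Let $\delta$ be its distance.

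Let $u$ lie in the block of $z$, and let $w$ be the node of $\T_z$ closest to $u$. For $x\in X\setminus\{z\}$, there is a path from $u$ to $x$ of length at most $\Lambda+3(L+g)<2\Lambda$. So a shortest path uses exactly one cable, from a port $(z,\lambda,\mu)$ to $(x,\mu,\lambda)$, where $\lambda$ is labeled $x$ and $\mu$ is labeled $z$. The shortest route through this cable has length at most
\[ \delta(u,w)+\delta_\T(w,\lambda)+g+\Lambda+g+\dep(\mu), \]
with equality unless $w=\lambda$. Minimizing over $\lambda$ and $\mu$ gives
\[ \delta(u,x)\le f_w(x)+\kappa,\qquad\text{where }\kappa=\delta(u,w)+2g+\Lambda+f_{\mathrm{root}}(z), \]
with equality unless $w$ is a leaf labeled $x$. The inequality also holds for $x=z$, since $\delta(u,z)\le L+g$. The number $\kappa$ does not depend on $x$. Thus the distance from $u$ is obtained from $f_w$ by adding a constant and decreasing at most two values, so it is $(c,\Oh(\sigma\theta))$-smooth.

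If $u$ is an inner vertex of a cable, its distance to $x\in X$ is the minimum of the suitably shifted distances from the two ends of the cable. So this function is $(c,\Oh(\sigma\theta))$-smooth as well.

Finally, let $G_0$ join all pairs at distance at most $c$ in $G_1$. Its degree is at most $4^{c+1}=2^{8\alpha+10}$, and its distance is $\lceil\delta/c\rceil$. If $\lceil\delta(u,x)/c\rceil\le\lceil\delta(u,y)/c\rceil-2$, then $\delta(u,x)<\delta(u,y)-c$. Hence $G_0$ is the required graph.
\end{proof}

\section{A Strategy on Flags}\label{sec:flags}

Throughout this section, $q\ge256$ is a power of two and $k\ge2$ is even.

\subsection{The graph}

Consider chains $F_1\subset F_2\subset\dots\subset F_{2k}$ of subspaces of $\mathbb F_q^{3k}$ with $\dim F_j=j$. We put $F_j=\{0\}$ for $j\le0$. Define a bipartite graph $Y$ whose \emph{odd} vertices are the chains $(F_1,F_3,\dots,F_{2k-1})$ and whose \emph{even} vertices are the chains $(F_2,F_4,\dots,F_{2k})$. An odd and an even vertex are adjacent if together they form a chain.

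A uniformly random neighbor of a vertex is obtained by choosing the missing subspaces independently and uniformly. There are $q+1$ choices for each missing $F_j$ with $j<2k$, and $(q^{k+1}-1)/(q-1)\ge q^k$ choices for $F_{2k}$. In particular, all vertices of the same parity have the same degree. A chain is determined by $2k$ vectors, so there are at most $q^{6k^2}$ vertices of each parity.

For a nonzero vector $a$ and a vertex $y$, let $\ind_a(y)$ be the smallest dimension of a subspace of $y$ that contains $a$, or $\infty$ if there is none.

\begin{lemma}\label{lem:flag}
Let $y$ be a vertex of $Y$ and let $x$ be a uniformly random neighbor of $y$.
\begin{enumerate}
\item[(a)] There is a nonzero $a$ with $\ind_a(y)\le2$.
\item[(b)] If $\ind_a(y)=j<\infty$, then $\ind_a(x)\in\{j-1,j+1\}$, where $2k+1$ is read as $\infty$. The value $j-1$ has probability at most $1/q$.
\item[(c)] If $\ind_a(y)=\infty$, then $\ind_a(x)<\infty$ with probability at most $q^{-k}$.
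\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take a nonzero vector of the smallest subspace of $y$. For the rest, let $F_1\subset\dots\subset F_{2k}$ be the chain formed by $x$ and $y$.

In (b) we have $a\in F_j\setminus F_{j-2}$. So $a\notin F_{j-3}$, and $a\in F_{j+1}$ if $j<2k$. Moreover, $a\in F_{j-1}$ only if $j\ge2$ and $F_{j-1}=F_{j-2}+\langle a\rangle$, which is one of $q+1$ choices.

In (c), if $y$ is even then $a\notin F_{2k}$, so $\ind_a(x)=\infty$. If $y$ is odd, a finite index requires $F_{2k}=F_{2k-1}+\langle a\rangle$, which is one of at least $q^k$ choices.
\end{proof}

Let $X$ consist of the $k$-tuples of vertices of $Y$ in which the first $k/2$ entries have one parity and the last $k/2$ entries have the other. Two tuples are adjacent in $H$ if they are adjacent in $Y$ in every coordinate. Each tuple has equally many odd and even entries, so $H$ is regular, of some degree $D\ge q^k$. The coordinates of a uniformly random neighbor are independent, and $|X|\le2q^{6k^3}$. We set
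\[ \theta=Dq^{-k/4}. \]
For nonzero vectors $a_1,\dots,a_i$, where $0\le i\le k$, define
\[ Z(a_1,\dots,a_i)=\{x\in X:\ind_{a_j}(x_j)<\infty\text{ for all }j\le i\}. \]

\begin{lemma}\label{lem:closed}
If $S\subseteq Z(a_1,\dots,a_i)$, then $S^+\subseteq Z(a_1,\dots,a_i)$. If moreover $i=k$, then $|S^+|\le2|S|$.
\end{lemma}
\begin{proof}
Write $Z=Z(a_1,\dots,a_i)$. A tuple $y\notin Z$ has $\ind_{a_j}(y_j)=\infty$ for some $j\le i$. By Lemma~\ref{lem:flag}(c), it has at most $q^{-k}D\le\theta$ neighbors in $Z$. This proves the first claim.

Let $i=k$, and define the height of $x\in Z$ as $\sum_j\ind_{a_j}(x_j)$. Along an edge inside $Z$, each summand changes by exactly one. So if a neighbor $x\in Z$ of $y\in Z$ is not higher than $y$, then at least $k/2$ summands have decreased. By Lemma~\ref{lem:flag}(b) and independence, the number of such neighbors is at most
\[ 2^kq^{-k/2}D=2^kq^{-k/4}\,\theta\le\theta/2. \]
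Charging each edge to an endpoint of maximum height, we see that $S^+\subseteq Z$ spans at most $\theta|S^+|/2$ edges. By its definition, it spans at least $\theta(|S^+|-|S|)$ edges. Hence $|S^+|\le2|S|$.
\end{proof}

\subsection{The strategy}

\begin{lemma}\label{lem:strategy}
There is an $(11k^3\log q,\ 5\log q)$-strategy for $H$ and $\theta$.
\end{lemma}
\begin{proof}
Besides its set $S$, every node stores vectors $a_1,\dots,a_i$ with $S\subseteq Z(a_1,\dots,a_i)$. If $i<k$, it also stores a list $\mathcal L$ of nonzero vectors and a counter $t\in\{2,\dots,2k\}$ such that
\begin{equation}\label{eq:witness}
\text{every }x\in S\text{ has a witness }a\in\mathcal L\text{ with }\ind_a(x_{i+1})\le t.
\end{equation}
To \emph{reset} means to let $\mathcal L$ contain all nonzero vectors and to set $t=2$. By Lemma~\ref{lem:flag}(a), condition~\eqref{eq:witness} always holds after a reset. The root has $S=X$ and $i=0$, and starts with a reset.

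The growth child keeps $a_1,\dots,a_i$, which is allowed by Lemma~\ref{lem:closed}. If $i<k$ and $t<2k$, it keeps $\mathcal L$ and increases $t$ by one. Every new element of the set has a neighbor in $S$, so Lemma~\ref{lem:flag}(b) shows that \eqref{eq:witness} is preserved. If $i<k$ and $t=2k$, it resets.

For $|S|\ge2$, the split children are defined as follows.
\begin{itemize}
\item If $i<k$ and $|\mathcal L|\ge2$, divide $\mathcal L$ into two parts as evenly as possible. Each child keeps $t$ and receives one part, together with the elements of $S$ that have a witness in it. A child with an empty set is omitted.
\item If $i<k$ and $\mathcal L=\{a\}$, then $S\subseteq Z(a_1,\dots,a_i,a)$ by~\eqref{eq:witness}. There is one child. It keeps $S$, appends $a_{i+1}=a$, and resets if $i+1<k$.
\item If $i=k$, divide $S$ between two children as evenly as possible.
\end{itemize}

Consider a path from the root with $p$ growth steps. While $i<k$, each reset is followed by at most $3k\log q+1\le4k\log q$ splits before the next reset occurs or $i$ reaches $k$. At most $k$ resets come from starting a new coordinate. Every other reset requires $2k-1\ge k$ growth steps since the previous reset. So the number of splits made with $i<k$ is at most
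\[ 4k\log q\cdot(k+p/k)=4k^2\log q+4p\log q. \]
Once $i=k$, a split decreases $\lceil\log|S|\rceil$ by at least one, and by Lemma~\ref{lem:closed} a growth step increases it by at most one. So there are at most $6k^3\log q+1+p$ further splits. The total is at most $11k^3\log q+5p\log q$.
\end{proof}

\subsection{Choosing the parameters}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemmas~\ref{lem:strategy} and~\ref{lem:graph}, there is an absolute constant $\beta\ge1$ with the following property. For all $q$ and $k$ as above, $H$ is $\Oh(\theta k^3\log q)$-hidden by a graph $G_0$ with at most $q^{\beta k^3}$ vertices, diameter $\Oh(k^3\log q)$, and maximum degree at most $2^{10}q^{40}\le q^{42}-2$.

Let $\Delta_0=256^{42}$, and let $q$ be the largest power of two with $q^{42}\le\Delta$. Then $q\ge256$ and $\log q=\Theta(\log\Delta)$. If $q^{8\beta}>\sqrt n$, then $\log\Delta=\Theta(\log n)$, and the theorem follows from Lemma~\ref{lem:square}.

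Otherwise, let $k\ge2$ be the largest even integer with $q^{\beta k^3}\le\sqrt n$. Then $k=\Theta((\log n/\log\Delta)^{1/3})$ and $k^3\log q=\Oh(\log n)$. Lemma~\ref{lem:amplify} applies to $G_0$ with $n_0\le\sqrt n$ and $\ell=\Oh(\log n)$. It gives the lower bound
\[ \Omega\left(\frac{nD}{\theta\log^2n}\right)=\Omega\left(\frac{n\,q^{k/4}}{\log^2n}\right)=n\cdot2^{\Omega((\log n)^{1/3}(\log\Delta)^{2/3})}.\qedhere \]
\end{proof}

\begin{thebibliography}{ABRS16}

\bibitem[ABRS16]{ABRS16} M.~Abrahamsen, G.~Bodwin, E.~Rotenberg, and M.~St\"ockel. Graph reconstruction with a betweenness oracle. In \emph{STACS}, 2016.

\bibitem[BG25]{BG25} P.~Bastide and C.~Groenland. Tight distance query reconstruction for trees and graphs without long induced cycles. \emph{Random Structures \& Algorithms}, 2025. arXiv:2306.05979.

\bibitem[BEE+06]{BEE06} Z.~Beerliova, F.~Eberhard, T.~Erlebach, A.~Hall, M.~Hoffmann, M.~Mihal\'ak, and L.~S. Ram. Network discovery and verification. \emph{IEEE Journal on Selected Areas in Communications}, 24(12):2168--2181, 2006.

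\bibitem[BG26]{BG26} A.~Buraczewski and P.~Gawrychowski. Better bounds for graph reconstruction. arXiv:2611.12619, 2026.

\bibitem[CLR79]{CLR79} J.~Chalupa, P.~L. Leath, and G.~R. Reich. Bootstrap percolation on a Bethe lattice. \emph{Journal of Physics C}, 12:L31--L35, 1979.

\bibitem[Hei89]{Hein89} J.~Hein. An optimal algorithm to reconstruct trees from additive distance data. \emph{Bulletin of Mathematical Biology}, 51:597--603, 1989.

\bibitem[KMZ18]{KMZ18} S.~Kannan, C.~Mathieu, and H.~Zhou. Graph reconstruction and verification. \emph{ACM Transactions on Algorithms}, 14(4), 2018.

\bibitem[KZ25]{KZ25} M.~Krivelevich and M.~Zhukovskii. Reconstructing random graphs from distance queries. In \emph{ESA}, 2025. arXiv:2404.18318.

\bibitem[MZ13]{MZ13} C.~Mathieu and H.~Zhou. Graph reconstruction via distance oracles. In \emph{ICALP}, 2013. arXiv:1304.6588.

\bibitem[MZ23]{MZ23} C.~Mathieu and H.~Zhou. A simple algorithm for graph reconstruction. \emph{Random Structures \& Algorithms}, 2023. arXiv:2112.04549.

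\bibitem[MS18]{MS18} G.~Moshkovitz and A.~Shapira. Decomposing a graph into expanding subgraphs. \emph{Random Structures \& Algorithms}, 2018. arXiv:1502.00409.

\bibitem[RS07]{RS07} L.~Reyzin and N.~Srivastava. Learning and verifying graphs using queries with a focus on edge counting. In \emph{ALT}, 2007.

\bibitem[TZ01]{TZ01} M.~Thorup and U.~Zwick. Compact routing schemes. In \emph{SPAA}, 2001.

\end{thebibliography}

\end{document}
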